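# On rank methods for matrix rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rank methods cannot establish matrix rigidity in Valiant's range. In characteristic zero, linear rank methods stop exactly at the classical bound of $n^2/4\rho$ changed entries for target rank $\rho$. Moreover, every matrix of polynomials of degree $n^{o(1)}$, whatever its size, attains all but a fraction $n^{-\Omega(1)}$ of its maximal rank at a matrix which is not Valiant-rigid. The second result follows from a general theorem which extends barriers from linear maps to maps of degree $k$, with a loss polynomial in $k$.

**Table of contents**

Introduction
§1. Preliminaries
§2. Linear flattenings
§3. The Bockstein homomorphism
§4. Polynomial flattenings
Appendix. Fields of arbitrary characteristic

## Introduction

**0.1.** Let $F$ be a field and $V=F^{n\times n}$. For integers $\rho,s\geqslant1$, let $\mathcal N(\rho,s)$ be the set of sums of a matrix of rank at most $\rho$ and a matrix with at most $s$ nonzero entries. A matrix outside this set is called $(\rho,s)$-rigid. Valiant [V1] proved that matrices computed by linear circuits of size $O(n)$ and depth $O(\log n)$ lie in $\mathcal N(O(n/\log\log n),n^{1+\delta})$ for each $\delta>0$. He asked for explicit matrices which are rigid in this range.

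The classical lower bounds fall far short of it. For Hadamard matrices one can take $s$ of order $n^2/\rho$ [KR], and in fact any $s<n^2/4\rho$ when $\rho\leqslant n/2$ ([W], see also [Mi]). Other explicit matrices gain a factor $\log(n/\rho)$ ([Fr], [SSS]). It is therefore natural to look for better determinantal equations of $\mathcal N(\rho,s)$ (see [GHIL]).

For tensor rank and Waring rank, Efremenko, Garg, Oliveira and Wigderson [EGOW] found an unconditional barrier to arguments of this kind (see also [Ga], [GMOW]). They asked whether such barriers exist for other models of computation, and whether they extend to non-linear maps of low degree.

**0.2.** We answer the first question for rigidity, and the second one for every model with a linear barrier in characteristic zero.

A *flattening of degree at most $k$* is a matrix $M$, of arbitrary size, whose entries are polynomials of degree at most $k$ on $V$. It is *linear* if its entries are linear forms. For $Y\subset V$ set
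$$
\operatorname{rk}(M;Y)=\max_{T\in Y}\operatorname{rk}M(T),\qquad \operatorname{rk}(M)=\operatorname{rk}(M;V).
$$
Let $L$ be a linear flattening. Write $r(L)$ for its maximal rank on matrices of rank one, and $e(L)$ for its maximal rank on the matrix units $E_{ij}$. Since rank is subadditive, the inequality
$$
\operatorname{rk}L(T)>\rho\, r(L)+s\,e(L)
$$
implies that $T$ is $(\rho,s)$-rigid. We then say that $L$ *certifies* the $(\rho,s)$-rigidity of $T$.

**Theorem 0.3.** *i) If $F$ has characteristic zero, every linear flattening satisfies*
$$
\operatorname{rk}(L)\leqslant n\sqrt{r(L)\,e(L)} .
$$
*Hence, if $4\rho s\geqslant n^2$, no linear flattening certifies the $(\rho,s)$-rigidity of any matrix.*

*ii) If $4\rho s<n^2$ and $2\rho$ divides $n$, some linear flattening certifies the $(\rho,s)$-rigidity of some matrix.*

*iii) Over an arbitrary field, finite or infinite, no linear flattening certifies $(\rho,s)$-rigidity if $\rho\geqslant17\sqrt n$ and $\rho s\geqslant34n^2$.*

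One could try to escape this theorem by using non-linear maps, or by bounding the rank on $\mathcal N(\rho,s)$ more carefully than by subadditivity. Our main result deals with both possibilities.

**Theorem 0.4.** *Assume that $F$ has characteristic zero. For every flattening $M$ of degree at most $k$, where $k\geqslant 1$, one has*
$$
\operatorname{rk}\bigl(M;\mathcal N(\rho,s)\bigr)\geqslant
\left(1-3k\Bigl(\frac{n^2}{\rho s}\Bigr)^{1/10}\right)\operatorname{rk}(M).
$$

**Remarks 0.5.** 1) Let $0<\delta<1$, $\rho=\lceil n^{1-\delta/3}\rceil$ and $s=\lceil n^{1+2\delta/3}\rceil$. The factor in Theorem 0.4 is then at least $1-3k\,n^{-\delta/30}$. We can move the rows and columns of the sparse part which have more than $n^\delta$ nonzero entries into the part of low rank, whose rank remains $O(n^{1-\delta/3})$. So the barrier also holds for the weaker form of rigidity in which each row and column must be sparse.

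2) Suppose that $\operatorname{rk}(M;\mathcal N(\rho,s))\leqslant B(\rho,s)$, where $B(2\rho,2s)\geqslant2B(\rho,s)$. If $\operatorname{rk}M(T)>B(2\rho,2s)$ for some $T$, Theorem 0.4 forces $\rho s<(6k)^{10}n^2$. Thus an argument of this form needs degree $n^{\Omega(1)}$ to reach Valiant's range.

3) A polynomial dependence on $k$ cannot be avoided. Indeed, Kumar and Volk [KV] found an equation of degree $n^{O(1)}$ for $\mathcal N(\varepsilon n,\varepsilon n^2)$, with $\varepsilon>0$ a constant, and an equation is a flattening of size $1\times 1$. Nor can the error term be removed, since every polynomial is the determinant of a flattening of degree at most one [V2].

4) Our theorems concern one flattening for the whole of $\mathcal N(\rho,s)$. They do not exclude arguments in which the rank drops by a very small fraction, or in which the flattening depends on the support of the sparse part. The logarithmic gain in [Fr] and [SSS] comes from choosing a minor which avoids that support, and Lokam [Lo] showed that this choice can give no more. We do not prove Theorem 0.4 in positive characteristic.

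5) We know of no earlier barrier for arbitrary flattenings in the rigidity problem. For non-linear maps, the closest result known to us is due to Kothari, Moitra and Wein [KMW]: polynomial flattenings of fixed degree $k$ of $n\times n\times n$ tensors stop at rank $C(k)\,n$. Corollary 4.2.3 gives a bound polynomial in $k$, for tensors of every order.

**0.6.** In §1 we fix notation and recall operator scaling. In §2 we prove an uncertainty principle for ranks and deduce parts i) and ii) of Theorem 0.3. In §3 we attach to a flattening and a point a linear flattening, its Bockstein homomorphism, and use it to estimate the ranks of jets. These estimates give the general Theorem 4.1.1, which we apply in §4 to rigidity, linear circuits and tensor rank. Part iii) of Theorem 0.3 is proved in the Appendix.

## §1. Preliminaries

**1.1. Flattenings.**

**1.1.1.** We use the definitions of $\operatorname{rk}(M;Y)$ and $\operatorname{rk}(M)$ for any finite-dimensional vector space $V$. Over an infinite field, the maximal rank of a matrix of polynomials equals its rank over the field of rational functions. In one variable, this rank is attained at all but finitely many points.

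The space $F^{n\times n}$, the set of matrices of rank at most one and the set $\mathcal N(\rho,s)$ are finite unions of images of polynomial maps with integer coefficients. So the maximal ranks of $M$ on these sets are the same over every infinite field containing the coefficients of $M$. A finitely generated field of characteristic zero embeds into $\mathbb C$. It is therefore enough to prove Theorem 0.3 i) and Theorem 0.4 over $\mathbb C$. In §§1–4 we take $F=\mathbb C$ unless otherwise stated.

**1.1.2.** A *cone* is a nonempty subset of $V$ stable under multiplication by scalars. Fix cones $Y_1,\dots,Y_h$. For a tuple $\mathbf j=(j_1,\dots,j_h)$ of non-negative integers, let $Y(\mathbf j)$ be the set of sums having $j_a$ terms in $Y_a$ for each $a$. This is a cone, it grows with $\mathbf j$, and
$$
Y(\mathbf i)+Y(\mathbf j)=Y(\mathbf i+\mathbf j).
$$
Let $\theta>0$. We say that a tuple $\mathbf j$ of positive integers satisfies the condition $(\mathrm B_\theta)$ if
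$$
\operatorname{rk}(L)\leqslant\theta\,\max_{1\leqslant a\leqslant h} j_a\operatorname{rk}(L;Y_a)
\qquad\text{for every linear flattening }L. \tag{$\mathrm B_\theta$}
$$
This is the form in which we use linear barriers.

**1.2. Operator scaling** (see [KN], [Gu]).

**1.2.1.** Let $V$ be a Hermitian space with an orthonormal basis $(e_i)$, and let $L$ be a linear flattening. The matrices $\sum_iL(e_i)L(e_i)^*$ and $\sum_iL(e_i)^*L(e_i)$ do not depend on the orthonormal basis. We call $L$ *balanced* if both are identity matrices. We write $\Vert A\Vert^2=\operatorname{tr}(AA^*)$. The following statement is standard. We include the proof because we need the inequality between ranks.

**Proposition 1.2.2.** *Let $L$ be a linear flattening with $\operatorname{rk}(L)=N>0$. There is a balanced linear flattening $L'$ of size $N\times N$ such that $\operatorname{rk}L'(X)\leqslant\operatorname{rk}L(X)$ for all $X\in V$.*

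*Proof.* Passing to a submatrix, we may assume that $L$ has size $N\times N$ and that $\det L(T)\ne0$ for some $T$. Let $Z$ be the closure of the set of maps $g_1Lg_2$ with $g_1,g_2\in\mathrm{SL}_N(\mathbb C)$. Every $L'\in Z$ satisfies the required inequality, which is a closed condition. It also satisfies $\det L'(T)=\det L(T)$, so $0\notin Z$.

Choose $L'\in Z$ minimizing $\sum_i\Vert L'(e_i)\Vert^2$, and put $A_i=L'(e_i)$. Let $H$ be Hermitian of trace zero. Differentiating along the curve $\exp(tH)L'$ at $t=0$ gives $\operatorname{tr}(H\sum_iA_iA_i^*)=0$. Hence $\sum_iA_iA_i^*$ is scalar. In the same way $\sum_iA_i^*A_i$ is scalar. The two matrices have the same positive trace, so a positive multiple of $L'$ is balanced. ∎

## §2. Linear flattenings

**2.1. An uncertainty principle for ranks.**

**2.1.1.** For flattenings of size $1\times1$, the next theorem is the uncertainty principle of Donoho–Stark [DS] and Elad–Bruckstein [EB]. Its shape is that of the uncertainty relation with quantum side information [BCCRR], with rows and columns as the two observers. Scaling was used earlier to bound ranks of block matrices in [DGOS].

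**Theorem 2.1.2.** *Let $(e_i)$ and $(f_j)$ be orthonormal bases of a Hermitian space $V$, and let $c=\max_{i,j}|\langle f_j,e_i\rangle|$. Every linear flattening $L$ on $V$ satisfies*
$$
\operatorname{rk}(L)^2\leqslant c^2\Bigl(\sum_i\operatorname{rk}L(e_i)\Bigr)\Bigl(\sum_j\operatorname{rk}L(f_j)\Bigr).
$$

*Proof.* We may assume that $N=\operatorname{rk}(L)>0$. Let $L'$ be given by Proposition 1.2.2. Put $A_i=L'(e_i)$ and $B_j=L'(f_j)$. Then $B_j=\sum_iu_{ij}A_i$ with $|u_{ij}|\leqslant c$, and
$$
N=\sum_j\operatorname{tr}(B_jB_j^*)\leqslant c\sum_{i,j}\bigl|\operatorname{tr}(A_iB_j^*)\bigr| . \tag{2.1}
$$
Let $P_i$ and $Q_j$ be the orthogonal projections onto the images of $A_i$ and $B_j^*$ respectively. Since $A_i=P_iA_i$ and $B_j^*=Q_jB_j^*$, we have
$$
\operatorname{tr}(A_iB_j^*)=\operatorname{tr}\bigl((A_iQ_j)(P_iB_j)^*\bigr).
$$
The identities $\sum_iA_i^*A_i=1$ and $\sum_jB_jB_j^*=1$ give
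$$
\sum_i\Vert A_iQ_j\Vert^2=\operatorname{tr}Q_j=\operatorname{rk}B_j,\qquad
\sum_j\Vert P_iB_j\Vert^2=\operatorname{tr}P_i=\operatorname{rk}A_i .
$$
Applying the Cauchy–Schwarz inequality to (2.1), we obtain
$$
N\leqslant c\,\Bigl(\sum_j\operatorname{rk}B_j\Bigr)^{1/2}\Bigl(\sum_i\operatorname{rk}A_i\Bigr)^{1/2}.
$$
It remains to use $\operatorname{rk}A_i\leqslant\operatorname{rk}L(e_i)$ and $\operatorname{rk}B_j\leqslant\operatorname{rk}L(f_j)$. ∎

**2.2. Proof of Theorem 0.3 i) and ii).**

**2.2.1.** Let $\zeta$ be a primitive $n$-th root of unity. The matrices
$$
\Phi_{ab}=\frac1n\bigl(\zeta^{ai+bj}\bigr)_{i,j},\qquad 0\leqslant a,b<n,
$$
have rank one and form an orthonormal basis of $\mathbb C^{n\times n}$. Their inner products with the matrix units have absolute value $1/n$. By Theorem 2.1.2,
$$
\operatorname{rk}(L)^2\leqslant n^{-2}\cdot n^2e(L)\cdot n^2r(L),
$$
which is the inequality in i). If $4\rho s\geqslant n^2$, it follows that
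$$
\operatorname{rk}(L)\leqslant2\sqrt{\rho\,r(L)\cdot s\,e(L)}\leqslant\rho\,r(L)+s\,e(L).
$$

**2.2.2.** Part ii) is the block argument of [Mi], and holds over any field. Cut $T$ into $q=(n/2\rho)^2$ blocks of size $2\rho\times2\rho$, and let $L(T)$ be the direct sum of these blocks. Then $r(L)=q$ and $e(L)=1$. If all blocks of $T$ are invertible, then $\operatorname{rk}L(T)=2\rho q$. This exceeds $\rho q+s$ exactly when $s<n^2/4\rho$. ∎

## §3. The Bockstein homomorphism

**3.1. Definition.**

**3.1.1.** Let $M$ be a flattening of any degree. For $T,X\in V$ put
$$
\partial_XM(T)=\frac d{dz}M(T+zX)\Big|_{z=0}.
$$
This matrix induces a map
$$
\beta_T(X)\,:\,\ker M(T)\longrightarrow\operatorname{coker}M(T),
$$
which we call the *Bockstein homomorphism*. It is linear in $X$. Thus, after a choice of bases, $\beta_T$ is a linear flattening even when $M$ is not. For linear $M$, the use of this map goes back to Flanders [Fl].

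We also consider the flattening
$$
J_XM=\begin{pmatrix}M&0\\ \partial_XM&M\end{pmatrix}.
$$
Its value at $T$ is the matrix of $M(T+\varepsilon X)$, viewed as a $\mathbb C$-linear map between free modules over $\mathbb C[\varepsilon]/(\varepsilon^2)$.

**Lemma 3.1.2.** *i) For all but finitely many $z\in\mathbb C$,*
$$
\operatorname{rk}M(T+zX)\geqslant\operatorname{rk}M(T)+\operatorname{rk}\beta_T(X).
$$
*ii) One has $\operatorname{rk}\,(J_XM)(T)=2\operatorname{rk}M(T)+\operatorname{rk}\beta_T(X)$.*

*Proof.* Choose bases in which $M(T)=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. Then $\beta_T(X)$ is the lower right block of $\partial_XM(T)$.

The upper left block of $M(T+zX)$ is invertible over $\mathbb C[[z]]$, and its Schur complement is $z\beta_T(X)+O(z^2)$. This complement has rank at least $\operatorname{rk}\beta_T(X)$, which proves i).

The matrix $(J_XM)(T)$ contains two copies of $1_r$. Row operations with the first copy clear the first $r$ columns of $\partial_XM(T)$. Column operations with the second copy clear its first $r$ rows. Only the block $\beta_T(X)$ remains, which proves ii). ∎

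**3.2. Upper bounds for jets.**

We keep the notation of 1.1.2. Remark that the degree of $M$ plays no role in the following estimate, and that the constant tends to $2$ as $\theta$ tends to $0$. Since $J_XM$ is twice as large as $M$, the estimate can be iterated many times with little loss.

**Proposition 3.2.1.** *Assume that $\mathbf j$ satisfies $(\mathrm B_\theta)$. For every flattening $M$ and all $T,X\in V$,*
$$
\operatorname{rk}\,(J_XM)(T)\leqslant(2+\theta)\operatorname{rk}\bigl(M;T+Y(\mathbf j)\bigr).
$$

*Proof.* Translating the argument of $M$, we may assume that $T=0$. Put $R=\operatorname{rk}(M;Y(\mathbf j))$. For pairs $(\mathbf i,U)$ with $0\leqslant i_a\leqslant j_a$ and $U\in Y(\mathbf i)$, set
$$
\Psi(\mathbf i,U)=\operatorname{rk}M(U)-R\sum_{a=1}^h\frac{i_a}{j_a}.
$$
This function takes finitely many values. If $i_a=j_a$ for some $a$, then $\Psi(\mathbf i,U)\leqslant0\leqslant\Psi(\mathbf 0,0)$. So its maximum is attained at a pair $(\mathbf i,U)$ with $i_a<j_a$ for all $a$.

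By 1.1.1, for all but finitely many $c\in\mathbb C$ we have
$$
\operatorname{rk}M(cU)\geqslant\operatorname{rk}M(U),\qquad
\operatorname{rk}\,(J_XM)(cU)\geqslant\operatorname{rk}\,(J_XM)(0).
$$
As $Y(\mathbf i)$ is a cone, $(\mathbf i,cU)$ is again a maximizing pair. Replacing $U$ by $cU$, we may assume that
$$
\operatorname{rk}\,(J_XM)(0)\leqslant\operatorname{rk}\,(J_XM)(U). \tag{3.1}
$$

Let $y\in Y_a$. For every $z$, the point $U+zy$ lies in $Y(\mathbf i')$, where $\mathbf i'$ is obtained from $\mathbf i$ by adding $1$ to $i_a$. By maximality,
$$
\operatorname{rk}M(U+zy)\leqslant\operatorname{rk}M(U)+R/j_a .
$$
Lemma 3.1.2 i) gives $\operatorname{rk}\beta_U(y)\leqslant R/j_a$. Thus $j_a\operatorname{rk}(\beta_U;Y_a)\leqslant R$ for all $a$. The condition $(\mathrm B_\theta)$, applied to the linear flattening $\beta_U$, now gives $\operatorname{rk}\beta_U(X)\leqslant\theta R$. Since $\operatorname{rk}M(U)\leqslant R$, the proposition follows from (3.1) and Lemma 3.1.2 ii). ∎

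**Corollary 3.2.2.** *Assume that $\mathbf j$ satisfies $(\mathrm B_\theta)$. For every $m\geqslant1$,*
$$
\operatorname{rk}\,(J_X^mM)(0)\leqslant(2+\theta)^m\operatorname{rk}\bigl(M;Y(m\mathbf j)\bigr).
$$

*Proof.* For $0\leqslant l<m$, apply Proposition 3.2.1 to $J_X^{m-l-1}M$ at all points of $Y(l\mathbf j)$. This gives
$$
\operatorname{rk}\bigl(J_X^{m-l}M;Y(l\mathbf j)\bigr)\leqslant(2+\theta)\operatorname{rk}\bigl(J_X^{m-l-1}M;Y((l+1)\mathbf j)\bigr).
$$
Combine these $m$ inequalities. ∎

**3.3. Lower bounds for jets.**

The degree enters through the fact that a nonzero polynomial cannot vanish to an order greater than its degree. This fact is also behind the rank approximation algorithms of [BJP] and [BBJP].

**Proposition 3.3.1.** *Let $M$ have degree at most $k$, and let $X$ be a point with $\operatorname{rk}M(X)=\operatorname{rk}(M)$. For every $m\geqslant1$,*
$$
\operatorname{rk}\,(J_X^mM)(0)\geqslant2^m\Bigl(1-\frac k{\sqrt m}\Bigr)\operatorname{rk}(M).
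$$

*Proof.* Put $N=\operatorname{rk}(M)$. The matrix $M(zX)$ has rank $N$ over $\mathbb C(z)$. Let $z^{d_1},\dots,z^{d_N}$ be the nonzero entries of its Smith normal form over $\mathbb C[[z]]$. The sum of the $d_i$ is the least order of vanishing of a minor of size $N$. These minors are polynomials of degree at most $kN$, so
$$
d_1+\dots+d_N\leqslant kN. \tag{3.2}
$$

Consider
$$
A=\mathbb C[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)
$$
as a $\mathbb C[[z]]$-algebra through $z\mapsto\varepsilon_1+\dots+\varepsilon_m$. By induction on $m$, the matrix $(J_X^mM)(0)$ represents $M(zX)$ as a $\mathbb C$-linear map between free $A$-modules. Let $w$ be the dimension of the kernel of $z$ on $A$. The kernel of $z^d$ has dimension at most $dw$. Together with (3.2) this gives
$$
\operatorname{rk}\,(J_X^mM)(0)=\sum_{i=1}^N\dim z^{d_i}A\geqslant N(2^m-kw).
$$

Finally, $z$ acts on $A\simeq(\mathbb C^2)^{\otimes m}$ as the raising operator of $\mathfrak{sl}_2$. So $w$ is the number of irreducible summands. Each summand contains exactly one line of weight $0$ or $1$, whence
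$$
w=\binom m{\lfloor m/2\rfloor}\leqslant \frac{2^m}{\sqrt m}. \qquad∎
$$

## §4. Polynomial flattenings

**4.1. From linear to polynomial barriers.**

**Theorem 4.1.1.** *Let $Y_1,\dots,Y_h$ be cones in a finite-dimensional complex vector space. Assume that $\mathbf j$ satisfies $(\mathrm B_\theta)$ and that $j_a\geqslant1/\theta$ for all $a$. For every flattening $M$ of degree at most $k$, where $k\geqslant1$, one has*
$$
\operatorname{rk}\bigl(M;Y(\mathbf j)\bigr)\geqslant\bigl(1-3k\,\theta^{1/5}\bigr)\operatorname{rk}(M).
$$

*Proof.* We may assume that $3k\theta^{1/5}<1$. Put $m=\lfloor\theta^{-2/5}\rfloor$. Then $1\leqslant m\leqslant j_a$ for all $a$, and
$$
m^2\theta\leqslant\theta^{1/5},\qquad \frac k{\sqrt m}\leqslant\sqrt2\,k\,\theta^{1/5}<1. \tag{4.1}
$$
Let $j_a'=\lfloor j_a/m\rfloor$. Since $j_a\leqslant2mj'_a$, the tuple $\mathbf j'$ satisfies $(\mathrm B_{2m\theta})$. Moreover $Y(m\mathbf j')\subset Y(\mathbf j)$.

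Choose $X$ with $\operatorname{rk}M(X)=\operatorname{rk}(M)$. Compare Proposition 3.3.1 with Corollary 3.2.2 for $\mathbf j'$, and divide by $2^m$. We obtain
$$
\Bigl(1-\frac k{\sqrt m}\Bigr)\operatorname{rk}(M)\leqslant(1+m\theta)^m\operatorname{rk}\bigl(M;Y(\mathbf j)\bigr).
$$
As $(1+m\theta)^{-m}\geqslant \exp(-m^2\theta)\geqslant1-m^2\theta$, it follows that
$$
\operatorname{rk}\bigl(M;Y(\mathbf j)\bigr)\geqslant\Bigl(1-\frac k{\sqrt m}-m^2\theta\Bigr)\operatorname{rk}(M).
$$
We conclude by (4.1) and the inequality $\sqrt2\,k+1\leqslant3k$. ∎

**4.2. Applications.**

**4.2.1. Proof of Theorem 0.4.** If $\rho\geqslant n$ or $s\geqslant n^2$, then $\mathcal N(\rho,s)=V$ and there is nothing to prove. Assume that $\rho<n$ and $s<n^2$.

Let $Y_1$ be the cone of matrices of rank at most one and $Y_2$ the cone of multiples of matrix units. For $\mathbf j=(\rho,s)$ we have $Y(\mathbf j)=\mathcal N(\rho,s)$. Put $\theta=n/\sqrt{\rho s}$. By Theorem 0.3 i), every linear flattening satisfies
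$$
\operatorname{rk}(L)\leqslant\theta\sqrt{\rho\,r(L)\cdot s\,e(L)}\leqslant\theta\max\{\rho\,r(L),\,s\,e(L)\}.
$$
This is the condition $(\mathrm B_\theta)$. Since $\rho,s\leqslant n^2$, we also have $1/\theta\leqslant\min\{\sqrt\rho,\sqrt s\}$. Now apply Theorem 4.1.1. ∎

There is a similar barrier for direct lower bounds on the size of linear circuits.

**Corollary 4.2.2.** *Let $n\geqslant2$ be a power of $2$, and let $M$ be a flattening of degree at most $k$ on $\mathbb C^{n\times n}$, where $k\geqslant 1$. There is a matrix $T$, computed by a linear circuit of size $O(n\log n)$ and depth $O(\log n)$, such that*
$$
\operatorname{rk}M(T)\geqslant\bigl(1-3k(\log_2n)^{-1/5}\bigr)\operatorname{rk}(M).
$$
*The implied constants are absolute.*

*Proof.* Let $H$ be the Walsh–Hadamard matrix, normalized to be orthogonal. Let $Y_1$ and $Y_2$ consist of the multiples of the matrices $E_{ij}$ and $HE_{ij}H$ respectively. These matrices form two orthonormal bases with $c=1/n$.

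Put $t=n\log_2n$. By Theorem 2.1.2, the pair $(t,t)$ satisfies $(\mathrm B_\theta)$ with $\theta=n/t$. Theorem 4.1.1 gives a matrix $T=S+HS'H$ with the required rank, where $S$ and $S'$ have at most $t$ nonzero entries. The fast Walsh–Hadamard transform provides the circuit. ∎

**Corollary 4.2.3.** *Let $M$ be a flattening of degree at most $k$ on $(\mathbb C^n)^{\otimes d}$, where $k\geqslant 1$, and let $0<\eta<1$. There is a tensor $T$ of rank at most*
$$
\left\lceil(3k/\eta)^5\,2^dn^{\lfloor d/2\rfloor}\right\rceil
$$
*such that $\operatorname{rk}M(T)\geqslant(1-\eta)\operatorname{rk}(M)$.*

*Proof.* Let $Y_1$ be the cone of tensors of rank at most one, and put $b=2^dn^{\lfloor d/2\rfloor}$. The barrier of [EGOW] states that $\operatorname{rk}(L)\leqslant b\operatorname{rk}(L;Y_1)$ for every linear flattening $L$. So each $j\geqslant1$ satisfies $(\mathrm B_\theta)$ with $\theta=b/j$, and $j\geqslant1/\theta$. Apply Theorem 4.1.1 with $j=\lceil(3k/\eta)^5b\rceil$. ∎

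## Appendix. Fields of arbitrary characteristic

**A.1.** Operator scaling is not available over a general field. We replace it by an expansion at a point of maximal rank, as in [EGOW], followed by a greedy choice of rows.

**Proposition A.2.** *Let $F$ be infinite and let $L$ be a linear flattening on $F^{n\times n}$. For every integer $t\geqslant1$,*
$$
\operatorname{rk}(L)\leqslant\Bigl(\frac{2n}t+2t\Bigr)r(L)+2tn\,e(L).
$$

*Proof.* Write $r=r(L)$ and $e=e(L)$. We may assume that $r>0$. Choose vectors $u_0,v_0$ and bases such that $L(u_0v_0^{\mathsf T})=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. Write $L=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ accordingly. Then
$$
\operatorname{rk}(L)\leqslant2r+\operatorname{rk}(D). \tag{A.1}
$$

Let $(b_i)$ be the standard basis of $F^n$. The value of $L$ at $(u_0+xb_i)(v_0+yb_j)^{\mathsf T}$ has rank $r$ over $F(x,y)$. At this point we therefore have $D=CA^{-1}B$ over $F[[x,y]]$. The series $B$ and $C$ have no constant term, and $A$ has constant term $1_r$. Comparing the coefficients of $xy$ gives
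$$
D(E_{ij})=P_iQ_j+P'_jQ'_i, \tag{A.2}
$$
where
$$
P_i=C(b_iv_0^{\mathsf T}),\quad Q_j=B(u_0b_j^{\mathsf T}),\quad P'_j=C(u_0b_j^{\mathsf T}),\quad Q'_i=B(b_iv_0^{\mathsf T}).
$$

The row space of $P_i$ and the column space of $Q_i'$ are subspaces of $F^r$. For $I\subset\{1,\dots,n\}$ put
$$
\kappa(I)=\dim\sum_{h\in I}\operatorname{row}(P_h)+\dim\sum_{h\in I}\operatorname{col}(Q'_h)\leqslant2r.
$$
Starting with the empty set, add an index as long as some index increases $\kappa$ by more than $2r/t$. The process stops at a set $I$ with $|I|\leqslant t-1$. Projecting onto the two sums of subspaces, we can write for every $i$
$$
P_i=\sum_{h\in I}G_{ih}P_h+\widetilde P_i,\qquad
Q'_i=\sum_{h\in I}Q'_hH_{hi}+\widetilde Q_i,
$$
with suitable matrices $G_{ih},H_{hi}$ and with $\operatorname{rk}\widetilde P_i+\operatorname{rk}\widetilde Q_i\leqslant2r/t$.

Let $T=(T_{ij})$ be arbitrary. Put $G^{hj}=\sum_iT_{ij}G_{ih}$ and $H^{hj}=\sum_iT_{ij}H_{hi}$. By (A.2),
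$$
D(T)=\sum_i\widetilde P_i\Bigl(\sum_jT_{ij}Q_j\Bigr)+\sum_i\Bigl(\sum_jT_{ij}P'_j\Bigr)\widetilde Q_i
+\sum_{h\in I}\sum_jG^{hj}P_hQ_j+\sum_{h\in I}\sum_jP'_jQ'_hH^{hj}.
$$
The first two sums together have rank at most $2nr/t$. Using (A.2) again, we write the last two sums as
$$
\sum_{h,j}G^{hj}D(E_{hj})-\sum_h\Bigl(\sum_jG^{hj}P'_j\Bigr)Q'_h
$$
and
$$
\sum_{h,j}D(E_{hj})H^{hj}-\sum_hP_h\Bigl(\sum_jQ_jH^{hj}\Bigr).
$$
Each of these has rank at most $(t-1)(ne+r)$. Together with (A.1) this proves the proposition. ∎

**Lemma A.3.** *Let $F$ be any field, let $L$ be a linear flattening on $F^{n\times n}$, and let $\overline L$ be its extension to an algebraic closure of $F$. Then $r(\overline L)\leqslant4\,r(L)$.*

*Proof.* We use the Schwartz–Zippel lemma with multiplicities [DKSS]. It implies that, over any field $K$, the average multiplicity of a nonzero polynomial of degree at most $g$ at the points of $\{0,1\}^n$ is at most $g/2$.

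Consider a matrix of linear forms in $n$ variables over $K$, of generic rank $g$. Choose a $g\times g$ submatrix with nonzero determinant. The multiplicity of this determinant at a point is at least the corank of the submatrix there. Hence the matrix has rank at least $g/2$ at some point of $\{0,1\}^n$.

Apply this observation to $L(uv^{\mathsf T})$, first in the variables $u$ over $K=F(v)$ and then in the variables $v$ over $K=F$. ∎

**A.4. Proof of Theorem 0.3 iii).** We must show that $\operatorname{rk}(L)\leqslant\rho\,r(L)+s\,e(L)$. This is clear if $\rho\geqslant n$, because every matrix is a sum of $n$ matrices of rank at most one.

Otherwise put $t=\lceil16n/\rho\rceil$. Then $t\leqslant17n/\rho\leqslant\sqrt n$, and so
$$
\frac{2n}t+2t\leqslant\frac{4n}t\leqslant\frac\rho4,\qquad 2tn\leqslant\frac{34n^2}\rho\leqslant s .
$$
We have $e(\overline L)=e(L)$. Proposition A.2 for $\overline L$ and Lemma A.3 now give
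$$
\operatorname{rk}(L)\leqslant\operatorname{rk}(\overline L)\leqslant\frac\rho4\,r(\overline L)+s\,e(L)\leqslant\rho\,r(L)+s\,e(L). \qquad∎
$$
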